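# EXACT OSCILLATION THRESHOLD AND DISCONTINUITY INDUCED NEIMARK–SACKER BIFURCATIONS IN THE MEMRISTIVE MURALI–LAKSHMANAN–CHUA CIRCUIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all periodic orbits of the unforced memristive Murali–Lakshmanan–Chua (MLC) circuit, for all initial conditions. Each level set of its first integral carries at most three limit cycles, of which at most one attracts. Oscillations exist exactly below one analytic curve, which is shown to be highest on the symmetric level set. This gives a necessary and sufficient condition, in explicit equations, for every trajectory to converge. For the forced circuit we prove that nondegenerate Neimark–Sacker bifurcations occur on orbits crossing a switching plane, both near grazing and at high frequency. In both regimes we find the sign of the first Lyapunov coefficient.

*Keywords:* memristive MLC circuit, switching manifolds, limit cycles, discontinuity induced bifurcations, Neimark–Sacker bifurcations.

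## 1. Introduction

The conductance of a memristor [Chua, 1971] depends on the flux that has accumulated across it. A piecewise linear characteristic therefore makes the circuit equations discontinuous. The memristive MLC circuit is a simple example [Ishaq Ahamed & Lakshmanan, 2013].

Using Clarke's generalised Jacobian, simulations and experiments, Ishaq Ahamed and Lakshmanan [2017] reported two bifurcations of this circuit in its control parameter $\beta$. These were a discontinuity induced Hopf bifurcation at $\beta=0.825$ and, under forcing, a Neimark–Sacker bifurcation at $\beta=0.9$. Their analysis proves neither, and leaves open the dependence on the initial state.

Circuits with ideal memristors have first integrals [Corinto & Forti, 2018; Amador *et al.*, 2017; for the MLC circuit see Di Marco *et al.*, 2024, and the references there]. Sufficient conditions for the absence of oscillations go back to Brayton and Moser [1964]; Martini *et al.* [2025] give recent ones for memristor circuits.

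On a level set of the integral, the present circuit is a three-zone Liénard system with a central saddle and an arbitrary bias. Two-zone and symmetric three-zone systems were treated by Freire *et al.* [1998, 2002]. For three zones without symmetry see Llibre *et al.* [2015, 2019] and Chen *et al.* [2024]. Jia *et al.* [2023] consider a central anti-saddle, and Chen *et al.* [2026] prove the sharp bound of two cycles for a linear restoring force. To our knowledge, neither the number of cycles nor the oscillation boundary was known for the biased saddle family that arises here. We obtain both.

Limit tori in a piecewise linear system were established by Cândido *et al.* [2026], for a family constructed for the purpose. We establish them in the MLC circuit itself.

The plan is as follows. Section 2 reduces the circuit to the plane, and Sec. 3 proves a concavity property of its return map. Section 4 classifies the unforced dynamics. Sections 5 and 6 treat the forced circuit, and Sec. 7 concludes. Standard formulas are collected in two appendices.

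## 2. Memristive Murali–Lakshmanan–Chua Circuit

The normalised equations are
$$\dot x_1=x_2,\qquad \dot x_2=x_3-W(x_1)x_2,\qquad \dot x_3=-\beta(x_2+x_3)+f\sin\omega t, \tag{1}$$
where $W=a_1$ for $|x_1|>1$ and $W=a_2$ for $|x_1|\le1$. Throughout we assume
$$a_2<-1<a_1<0,\qquad \beta>-a_1 .$$
For $\beta\le -a_1$ the divergence is nowhere negative. The *reference values* of the 2017 paper are $a_1=-0.55$, $a_2=-1.02$ and $\omega=0.75$.

Put $b=a_1-a_2$, $\delta=-1-a_2>0$ and $q(x)=a_1x-b\,\mathrm{sat}\,x$, where $\mathrm{sat}\,x=\max(-1,\min(1,x))$. Then $q'=W$, and differentiation shows that
$$\eta=x_1+q(x_1)+x_2+\frac{x_3}{\beta}+\frac{f}{\beta\omega}\cos\omega t$$
is constant along solutions. We call its level sets *leaves*. With $x=x_1$ and $y=x_2+q(x_1)$, the motion on a leaf obeys the Lipschitz system
$$\dot x=y-a_1x+b\,\mathrm{sat}\,x,\qquad \dot y=\beta(\eta-x-y)-\frac f\omega\cos\omega t. \tag{2}$$

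This is a stable linear system with a bounded input. Hence:

**(B)** Every trajectory eventually stays in a ball centred at $x=\eta/(1+a_1)$, $y=a_1x$. The radius is independent of $\eta$ and locally bounded in $\beta$.

## 3. The Unforced Circuit as a Non-smooth System

Let $f=0$ and $v=\dot x$. Then
$$\dot v=F-(\beta+W)v,\qquad F=\beta\,(\eta-x-q(x)). \tag{3}$$
The map $(x,v,\eta)\mapsto(-x,-v,-\eta)$ is a symmetry, so we take $\eta\ge0$ unless stated otherwise. Define
$$c=\beta+a_1,\quad k=\beta(1+a_1),\quad \gamma=-\beta-a_2,\quad \kappa=\beta\delta,\quad \mu=\beta(1-\beta).$$
In each zone,
$$\dot F=-Kv,\qquad \dot v=F-Cv,\qquad K=\mu+\beta C. \tag{4}$$
Here $(C,K)=(c,k)$ in the outer zones and $(C,K)=(-\gamma,-\kappa)$ in the inner zone. On the lines $x=\pm1$, $F$ takes the values $F_\pm=\beta(\eta\pm\delta)$.

### 3.1. Equilibrium Points and their Stability

For $|\eta|<\delta$ a leaf contains an inner saddle and two stable outer equilibria. At $|\eta|=\delta$ the saddle meets one of them on a switching line. For $|\eta|>\delta$ only one equilibrium remains.

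The Brayton–Moser function $V=-\int F\,dx+x_3^2/2\beta$ satisfies
$$\dot V=-(x_2+x_3)^2-(\beta-1)x_2^2 .$$
Let $\beta\ge1$. A bounded solution with $\dot V\equiv0$ has $x_3=-x_2$ constant, and hence zero. By (B) and LaSalle's principle, every trajectory converges to an equilibrium.

In the rest of Secs. 3 and 4 we therefore take $-a_1<\beta<1$. Then $c,\gamma,\mu>0$ and $c^2<\beta c<k$. The outer zones are of focus type, with frequency $\nu=(k-c^2/4)^{1/2}$. An excursion into an outer zone, if it returns, lasts less than $2\pi/\nu$.

Write the inner eigenvalues as $\lambda>0$ and $-p<0$, so that $\lambda-p=\gamma$ and $\lambda p=\kappa$. Since $\beta^2+\gamma\beta-\kappa=\beta>0$, we have $p<\beta$. In the inner zone, $U=\lambda v+F$ and $S=pv-F$ satisfy $\dot U=\lambda U$ and $\dot S=-pS$. Therefore
$$\Phi=|U|^\alpha|S|^{1-\alpha},\qquad \alpha=\frac p{\lambda+p}, \tag{5}$$
is conserved there.

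### 3.2. Return Maps

Put $E=v^2/2$, $s=F/v$ and
$$Q=Kv^2-CFv+F^2=v^2\,[\mu+s^2+C(\beta-s)].$$
Then $\dot Q=-CQ$ and $\dot s=-Q/v^2$. We write $Q_o$ and $Q_i$ for the outer and inner forms. Thus $Q_i=-US$ and $Q_o=v^2o(s)$, where $o(s)=k-cs+s^2>0$. The use of this inverse integrating factor for passage maps follows Carmona and Fernández-Sánchez [2021].

A *passage* is an arc in one zone whose ends lie on switching lines. Label its ends 0 and 1, and let $t$ be its duration. Appendix A gives
$$dE_1=e^{-Ct}dE_0,\qquad \frac{dE_1}{Q_1}=\frac{dE_0}{Q_0},\qquad dt=(s_1-s_0)\frac{dE_0}{Q_0}. \tag{6}$$

We use $E$ as a coordinate on $\Sigma=\{x=1,\ v>0\}$ and consider two return maps.

* A *long turn* passes through the right, inner, left and inner zones, in that order. Since orbits cannot cross, its return map $P$ is defined on a half-line $J=(E_J,\infty)$. By (B), $P(E)<E$ for large $E$.
* A *short turn* passes through the right and inner zones only. We define its return map $P_0$ whenever $F_+>0$, in the *two-zone system* obtained by extending the inner law to all $x<1$.

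The domain of $P_0$ is an interval $(E_m,E_s)$ with $E_m>0$. As $E\downarrow E_m$, the exit speed from the right zone and $P_0$ tend to zero. The orbit from $E_s$ returns on the stable separatrix, with speed $F_+/\lambda$. As $E\uparrow E_s$, $P_0$ tends to the energy $E_u$ of the unstable separatrix, whose speed is $F_+/p$.

By (6), either map has derivative $e^D$, where
$$D=\gamma\tau-c\sigma$$
and $\tau,\sigma$ are the total inner and outer times.

On a periodic orbit $x$ has one maximum and one minimum. By Bendixson's criterion the orbit cannot stay in one zone. We call it *large* if it enters both outer zones, and *small* otherwise. Large cycles are the fixed points of $P$. Small cycles are fixed points of $P_0$ or of its mirror image.

**Lemma 1.** *There is an increasing analytic coordinate $u(E)$ on $\Sigma$ in which $P$ has negative second derivative and $P_0$ has positive second derivative.*

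*Proof.* Choose $u$ with $d\log u'=cs\,dE/Q_o$ on $\Sigma$. In this coordinate the logarithm of the derivative of the return map is
$$\widetilde D=D+\log u'(E_{\rm end})-\log u'(E).$$
By (6),
$$dD=\sum_{\rm inner}\gamma(s_1-s_0)\frac{dE}{Q_i}-\sum_{\rm outer}c(s_1-s_0)\frac{dE}{Q_o}.$$
The two extra terms in $d\widetilde D$ move the outer contribution of the initial point to the final point. Each end of each inner passage then carries $\pm s\,(\gamma/Q_i+c/Q_o)\,dE$. Since $c+\gamma=b$,
$$s\Big(\frac\gamma{Q_i}+\frac c{Q_o}\Big)=\frac{b\,\psi(s)}{Q_i},\qquad \psi(s)=\frac{s(\mu+s^2)}{o(s)} .$$
Consequently
$$d\widetilde D=b\sum_{\rm inner}\big[\psi(s_1)-\psi(s_0)\big]\frac{dE}{Q_i}. \tag{7}$$
The function $\psi$ is increasing, because
$$o^2\psi'=\mu k+s^2\big[(s-c)^2+2k-a_1c\big]>0 .$$

In a long turn, $v\neq0$ throughout each inner passage. Using $\dot s=-Q_i/v^2$, the term of (7) belonging to that passage equals
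$$-b\,dE_0\int\psi'(s)\,e^{\gamma t}v^{-2}\,dt ,$$
and its coefficient is negative. This expression also covers, by continuity, the finitely many energies at which $Q_i=0$.

In a short turn the inner passage has $s_0<0<s_1$ and $U>0>S$. Hence $Q_i>0$, and (7) is positive. ∎

## 4. Discontinuity Induced Hopf Bifurcation and the Oscillation Threshold

**Theorem 1.** *Let $f=0$. There is an even analytic function $\hat\beta:\mathbb R\to(-a_1,1)$, with $\hat\beta'(\eta)<0$ for $\eta>0$ and $\hat\beta(\eta)\to-a_1$ as $\eta\to\infty$, and a number $\beta_H\in(-a_1,\hat\beta(\delta)]$, such that the following hold on the leaf $\eta$.*

1. *If $\beta>\hat\beta(\eta)$, every trajectory converges to an equilibrium.*
2. *If $\beta=\hat\beta(\eta)$, there is exactly one periodic orbit, a large double cycle.*
3. *If $\beta<\hat\beta(\eta)$, there is exactly one attracting cycle, and it is large and hyperbolic. All other periodic orbits are hyperbolic and repelling. There are two of them if $|\eta|<\delta$ and $\beta<\beta_H$, and at most one otherwise.*
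4. *For $-\delta<\eta\le\delta$, a small cycle surrounds the right focus if and only if $\beta<\beta_H$. It repels, and its size is proportional to $\eta+\delta$.*

*In particular, all trajectories of (1) converge if and only if $\beta>\beta^*:=\hat\beta(0)$. The number $\beta^*$ is the only $\beta\in(-a_1,1)$ for which the equations*
$$\frac{o(r)}{r^2}=e^{-c\sigma}\frac{o(s)}{s^2},\qquad \nu\sigma=\pi+\arctan\frac{s-c/2}{\nu}-\arctan\frac{r-c/2}{\nu}, \tag{8}$$
$$\varphi(s)=\varphi(r),\qquad(\beta-s)(\beta-r)=\beta \tag{9}$$
*have a solution with $-\lambda<r<0<s<p$. Here $\varphi(s)=(\lambda+s)^\alpha(p-s)^{1-\alpha}/|s|$.*

Item 4 is the discontinuity induced Hopf bifurcation. It occurs as the focus leaves the switching line, and it is subcritical. The attracting oscillation instead ends in a fold of cycles at $\hat\beta(\eta)$.

We use the following observation twice. In the time $\sqrt\beta\,t$, Eq. (3) has the force $\eta-x-q(x)$, which is independent of $\beta$. Its damping is $\sqrt\beta+W/\sqrt\beta$, and
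$$\partial_\beta\big(\sqrt\beta+W/\sqrt\beta\big)=\frac{\beta-W}{2\beta^{3/2}}>0. \tag{10}$$
The family is thus rotated in $\beta$, in the sense of Duff [1953].

### 4.1. Small Cycles

Part (a) of the next lemma belongs to the two-zone theory of Freire *et al.* [1998]. We include a short proof.

**Lemma 2.** *(a) For $F_+>0$ the two-zone system has at most one cycle, and $D>0$ on it. It exists if and only if $\beta<\beta_H$, where $\beta_H>-a_1$ is independent of $\eta$.*

*(b) A leaf with a small cycle has exactly one large cycle, and $D<0$ on that cycle.*

*Proof.* (a) In the coordinate $u$, the displacement of $P_0$ is strictly convex and is negative near $E_m$. It therefore has at most one zero. At a zero it has positive slope, and it increases from there on. A zero exists exactly when $E_u>E_s$, that is, when

**(H)** the unstable separatrix returns to $x=1$ faster than the stable separatrix leaves it.

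The two-zone system is homogeneous in $(x-1,v,F_+)$, so (H) does not depend on $F_+>0$.

Now raise $\beta$ and work in the rescaled time. By (10), the unstable separatrix reaches $x=1$ more slowly, the return speed for a given entry speed falls, and the stable separatrix becomes faster. Hence (H) holds on an initial open interval of $\beta$. This interval is nonempty, because at $c=0$ the return speed is $F_+/p>F_+/\lambda$.

(b) Every cycle satisfies $\oint F\,dt=0$. A small cycle on the left therefore needs $F_-<0$, that is, $\eta<\delta$. The inner part of a two-zone cycle lies between the saddle and its switching line, so for $\eta\le\delta$ the right one is a true cycle of (3). Thus in every case (H) holds and there is a small cycle on the right.

Suppose $\eta<\delta$. Applying (H) on both sides shows that $E_u\in J$ and $P(E_u)>E_u$. Every large cycle passes the saddle, and so has $E>E_u$.

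Suppose $\eta\ge\delta$. Energies in $(E_m,E_J)$ make short turns, and $P(E_J+)=P_0(E_J-)$. The small cycle lies at an energy at most $E_J$. If it lies below $E_J$, then $P(E_J+)>E_J$ by (a). If it lies at $E_J$, it grazes $x=-1$ and $P'(E_J+)=e^D>1$. Either way, $P(E)>E$ immediately to the right of $E_J$.

In both cases, concavity and $P(E)<E$ at infinity give exactly one fixed point of $P$, with $P'<1$ there. ∎

The same proof gives item 4, since a small cycle on the right needs $F_+>0$ and scales with $F_+$.

### 4.2. Dependence on the Leaf

The next lemma shows that bias always works against the oscillation.

**Lemma 3.** *At a large cycle with $D=0$ we have $\partial_\beta P<0$, and also $\partial_\eta P<0$ if $\eta>0$. On the leaf $\eta=0$, such a cycle exists if and only if (8)–(9) are solvable.*

*Proof.* The first inequality follows from (10) and (A.1).

Let $w=\exp\int_0^t(\beta+W)\,dt$. It is periodic because $D=0$, and (A.1) gives $\partial_\eta P=\beta\oint wv\,dt$.

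*Step 1: reduction to one sign.* In each zone $(w\dot v)^{\cdot}=-Kwv$. Hence $\oint wv\,dt$ is the sum of the jumps of $w\dot v/K$ at the four crossings. Put $m=1-\beta$. From the inner zone to an outer zone, $\dot v/K$ jumps by
$$\frac{F-cv}{k}+\frac{F+\gamma v}{\kappa}=\frac{\beta b}{k\kappa}(F+mv).$$
For the right and left excursions define
$$A_\pm=\big[w(F+mv)\big]_{\rm entry}-\big[w(F+mv)\big]_{\rm exit}.$$
Then $\partial_\eta P$ is a positive multiple of $A_++A_-$.

The quantity $wQ/K=w(v^2+F\dot v/K)$ is constant in each zone, so its jumps sum to zero. This gives
$$F_+A_++F_-A_-=0. \tag{11}$$
Thus $A_++A_-=2\kappa A_-/F_+$, and it suffices to show $A_-<0$.

*Step 2: the case $\eta\ge\delta$.* Here $F_-\ge0$. Along the left excursion $w$ increases, while $v<0$ at entry and $v>0$ at exit. Hence $A_-<0$.

*Step 3: one excursion when $0\le\eta<\delta$.* Both inner passages pass the saddle. The excursions therefore have entry ratios $s_\pm\in(0,p)$ and exit ratios $r_\pm\in(-\lambda,0)$.

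By homogeneity, $r_\pm=r(s_\pm)$ for a single function $r$. Integrating $\dot s=-o(s)$ and $\dot Q_o=-cQ_o$ shows that $r$ is given by (8). The exit speed is less than the entry speed, so $|r|>s$. From (6),
$$r'(s)=\frac rs\,\frac{o(r)}{o(s)}<0. \tag{12}$$

Put $n(s)=(\mu+s^2)/(\beta-s)$ and $\Pi(s)=(\beta-s)(\beta-r(s))$. Direct calculation gives
$$o(s)=(\beta-s)(n+c),\qquad \zeta(s):=\frac{s(s+m)}{o(s)}=\frac{n-m}{n+c},$$
$$n(s)-n(r)=\frac{(s-r)(\beta-\Pi)}{\Pi}.$$
Since $wQ_o$ is a positive constant along each excursion,
$$F_\pm A_\pm=wQ_o\,[\zeta(s_\pm)-\zeta(r_\pm)]$$
has the sign of $\beta-\Pi(s_\pm)$.

Wherever $\Pi=\beta$ we have $n(s)=n(r)$, so $o(r)/o(s)=(\beta-r)/(\beta-s)$. At such a point (12) yields
$$\Pi'=(\beta-r)\,(|r|/s-1)>0 .$$
Therefore $\beta-\Pi$ has at most one zero, at which it changes from positive to negative.

*Step 4: comparison of the two excursions.* By (5), $\Phi=|F|\varphi(s)$. Its conservation along the two inner passages gives
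$$F_+\varphi(s_+)=|F_-|\varphi(r_-),\qquad F_+\varphi(r_+)=|F_-|\varphi(s_-).$$
The function $\varphi$ decreases with $|s|$ on each of $(0,p)$ and $(-\lambda,0)$. Hence $\varphi(s)\varphi(r(s))$ is strictly decreasing.

If $\eta>0$, then $F_+>|F_-|$, and multiplying the two equations gives $s_+>s_-$. By (11), the numbers $\beta-\Pi(s_\pm)$ have opposite signs or both vanish. Step 3 now forces $\beta-\Pi(s_-)>0$. Since $F_-<0$, we conclude that $A_-<0$.

If $\eta=0$, the same argument gives $s_+=s_-$, and then (9).

Conversely, a solution of (8)–(9) gives a symmetric large cycle. By (6), its half-turn multiplier is the quotient of the values of $Q_o/Q_i=(n+c)/(n-\gamma)$ at $r$ and at $s$. This quotient is 1, because $n(r)=n(s)$. ∎

### 4.3. Proof of Theorem 1

Let $\mathcal O$ be the set of pairs $(\beta,\eta)$, with $\beta>-a_1$, for which the leaf has a periodic orbit. By Lemmas 1 and 2, each point of $\mathcal O$ is of one of two types.

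* *Type I.* There is exactly one cycle with $D<0$, and it is large. All other cycles have $D>0$. They consist of at most one large cycle or at most two small ones, never both.
* *Type II.* There is only one periodic orbit. It is large, with $D=0$ and $P''<0$.

Two small cycles occur exactly when $|\eta|<\delta$ and $\beta<\beta_H$.

*The set $\mathcal O$ is closed in $\{\beta>-a_1\}$.* A cycle with $D\le0$ has period at most $(1+c/\gamma)\,4\pi/\nu$, and it is bounded by (B). Along a convergent sequence in $\mathcal O$, a subsequence of these cycles therefore converges to a periodic orbit. The limit spans $[-1,1]$ and has $D\le0$. Its parameter satisfies $\beta<1$ by Sec. 3.1, and it is large by Lemma 2(a).

*Local structure.* Type I points are interior points of $\mathcal O$. Near a Type II point, let $M(\beta,\eta)$ be the local maximum of $P(E)-E$ near the double cycle. It is analytic, since the crossings are transversal and $P''<0$.

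By the compactness just shown, any cycle with $D\le0$ for nearby parameters is close to the double cycle. Locally, then, $\mathcal O=\{M\ge0\}$. Lemma 3 gives $M_\beta<0$, and $M_\eta<0$ if $\eta>0$.

*Global structure.* Fix $\eta$. At $c=0$ every long turn gains energy, so the slice of $\mathcal O$ is nonempty. It is closed, lies below $\beta=1$, and contains a left neighbourhood of each of its points. Hence it is an interval $(-a_1,\hat\beta(\eta)]$, and its endpoint is its only Type II point.

Locally $\hat\beta$ solves $M=0$. It is therefore analytic, with $\hat\beta'=-M_\eta/M_\beta<0$ for $\eta>0$.

For fixed $\beta$ and large $\eta$, (B) confines all cycles to $x>1$, where there are none. Thus $\hat\beta\to-a_1$. Item 4 at $\eta=\delta$ gives $\beta_H\le\hat\beta(\delta)$, and Lemma 3 gives the characterisation of $\beta^*$.

*Convergence.* Let $\hat\beta(\eta)<\beta<1$. By the Poincaré–Bendixson theorem, a nonconvergent trajectory would spiral towards a union of homoclinic loops. It would cross $\Sigma$, or its mirror image, in a monotone convergent sequence $E_j$.

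For orbits starting between $E_j$ and $E_{j+1}$, the outer time per turn is bounded, while the inner time tends to infinity with $j$. The return map has derivative $e^D>1$ there for large $j$. So $|E_{j+1}-E_j|$ eventually increases, which is a contradiction. ∎

### 4.4. The Reference Values

For the reference values, $\beta^*>0.88$. To see this, take $\beta=0.88$ and $\eta=0$. Then
$$c=0.33,\quad k=0.396,\quad \lambda=0.22,\quad p=0.08,\quad \alpha=4/15,\quad 0.607<\nu<0.608 .$$
Follow the excursion with $s=0.06$, scaled so that $v=1$ at entry:
$$F(t)=e^{-0.165t}\big(0.06\cos\nu t-0.3861\,\nu^{-1}\sin\nu t\big).$$
Since $0.5<6\nu-\pi<0.51$, we have $F(6)>0.37\,(0.63\cdot0.47-0.06)>0.06$. The orbit therefore returns at a time $\sigma<6$. Its exit speed $v_e$ satisfies
$$0.396v_e^2+0.0198v_e+0.0036=0.3798\,e^{-0.33\sigma}>0.052,$$
so $v_e>0.3$. Hence
$$\Big(\frac{\Phi_{\rm exit}}{\Phi_{\rm entry}}\Big)^{15}>\Big(\frac{0.006}{0.28}\Big)^4\Big(\frac{0.084}{0.02}\Big)^{11}>1.5 .$$
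The half turn gains speed, so $P(E)>E$ at this energy. The point is of Type I.

Thus $0.825$ is not the threshold of the circuit. An open set of initial states still oscillates at every $\beta\in[0.825,0.88]$.

Clarke's test does not locate the threshold either. The generalised Jacobian with slope $a\in(a_2,a_1)$ has a nonzero imaginary pair exactly when $a=-\beta$ and $\beta<1$. The test is therefore passed on all of $(\beta^*,1)$, where no periodic orbit exists.

Finally, the unforced equations have no quasiperiodic motion, since their leaves are planar.

## 5. Forced Oscillations

For $f>0$, a leaf in the extended phase space is homeomorphic to $\mathbb R^2\times S^1$. By invariance of domain it contains no torus of dimension three or more. Quasiperiodic solutions of (1) thus have at most two independent frequencies.

Two frequencies do occur. Let $\beta<\hat\beta(\eta)$, and let $T_0$ be the period of the attracting cycle. The return map on $\Sigma\times S^1$ is analytic near this cycle. At $f=0$ it has a normally attracting invariant circle, which it rotates by $\omega T_0$.

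For small $f$ this circle persists as a $C^2$ circle [Fenichel, 1971], and gives an attracting torus in the leaf. On any fixed compact interval of positive $\omega$, the rotation number is continuous, and it is nonconstant once $f$ is small enough. It therefore takes irrational values. At those values the motion is quasiperiodic, by Denjoy's theorem.

## 6. Discontinuity Induced Neimark–Sacker Bifurcations

Let $T=2\pi/\omega$, and let $\mathcal P$ be the time-$T$ map of (2). If an orbit spends time $\tau$ in the inner zone during one period, Liouville's formula gives
$$\log\det D\mathcal P=-cT+b\tau. \tag{13}$$
A Neimark–Sacker bifurcation of a $T$-periodic orbit therefore requires
$$\frac\tau T=\theta:=\frac{\beta+a_1}{b}.$$
This $\theta$ is the weight of the inner Jacobian in the convex combination that has imaginary eigenvalues. Clarke's auxiliary variable is thus a fraction of time, fixed by the orbit.

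To state sufficient conditions, put
$$A=\frac{f}{\omega\,|k-\omega^2+ic\omega|},\qquad \Omega=\sqrt{-a_1(1+a_1)},$$
$$L(\beta)=b\sin\pi\theta-\pi(1-\beta)\cos\pi\theta .$$
On $[-a_1,1]$ the function $L$ goes from negative to positive. It is positive where $\theta\ge1/2$. Elsewhere it has the sign of the increasing function $b\tan\pi\theta-\pi(1-\beta)$. So $L$ has exactly one zero, which we call $\beta_D$.

**Theorem 2.** *In each case below there is a value $\eta_{NS}$ at which a $T$-periodic orbit, crossing $x=1$ twice per period, undergoes a nondegenerate Neimark–Sacker bifurcation within the leaves. The orbit loses stability as $\eta$ decreases.*

*(a) Let $f>0$, let $j\Omega/\omega\notin\mathbb Z$ for $j=1,2,3,4$, and let $\beta+a_1>0$ be sufficiently small. Then the bifurcation is supercritical, and creates an attracting torus.*

*(b) Let $\beta\in(-a_1,1)$ with $\beta\ne\beta_D$, let $\omega$ exceed a bound depending only on $a_1,a_2,\beta$, and let $0<A\le1$. Then*
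$$\eta_{NS}=-\delta+A\Big[(1-\beta)\cos\pi\theta+\frac b\pi\sin\pi\theta+O(\omega^{-1})\Big].$$
*The bifurcation is supercritical for $\beta<\beta_D$ and subcritical for $\beta>\beta_D$.*

For the reference values $\Omega/\omega=\sqrt{11}/5$, so (a) applies at $\omega=0.75$. Evaluating $L$ gives $0.71<\beta_D<0.72$.

*Proof.* Let $(x_L,y_L)$ be the periodic solution of (2) with the terms $b\,\mathrm{sat}\,x$ and $\beta\eta$ removed. Shift time so that $x_L=-A\cos\omega t$, and set
$$x=x_L+1+AX,\qquad y=y_L+a_2+AY,\qquad h=\frac{\eta+\delta}{A} .$$
As long as $x>-1$, Eq. (2) becomes exactly
$$\dot X=Y-a_1X-b\,(\cos\omega t-X)_+,\qquad \dot Y=\beta(h-X-Y), \tag{14}$$
where $(\cdot)_+$ denotes the positive part. We verify the hypotheses listed in Appendix B.

**(a)** Put $\varepsilon=c$ and
$$X_e=\frac h{1+a_1}=1-\varepsilon^2\rho,\qquad (X,Y)=(X_e,a_1X_e)+\varepsilon^2(\xi_1,\xi_2).$$
Then
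$$\dot\xi=N\xi-b\Big(\rho-\xi_1-\frac{1-\cos\omega t}{\varepsilon^2}\Big)_+\binom10,\qquad N=\begin{pmatrix}-a_1&1\\-\beta&-\beta\end{pmatrix}.$$
Take $\xi$ near 0 and $\rho$ near $\rho_0=\pi^2/2b^2$. Then $x\ge1-O(\varepsilon^2)$, so (14) applies.

The nonlinear term acts only in a window $|t|\le\varepsilon R$ modulo $T$, with $R$ fixed. In the time $\tilde t=t/\varepsilon$, both pieces of the vector field are analytic in $\varepsilon$ and are $O(\varepsilon)$. The switchings are transversal, and occur at
$$\tilde t=\pm\frac{\sqrt{2(\rho-\xi_1)}}{\omega}+O(\varepsilon).$$
Hence $\mathcal P$, based at $t=-\varepsilon R$, is analytic in $(\xi,\rho,\varepsilon)$, including at $\varepsilon=0$. At $\varepsilon=0$ it is linear, with multipliers $e^{\pm i\Omega T}$. By (13),
$$\log\det D\mathcal P=\varepsilon T\Big[\sqrt{(\rho-\xi_1)/\rho_0}-1\Big]+O(\varepsilon^2). \tag{15}$$

Nonresonance gives a fixed point $\xi=O(\varepsilon)$ with nonreal multipliers, free of strong resonances. Divide (15) by $\varepsilon$ and apply the implicit function theorem. The multipliers cross the unit circle outwards, transversally, as $\rho$ increases through a value $\rho_0+O(\varepsilon)$. Increasing $\rho$ means decreasing $\eta$.

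Use the complex eigencoordinate $z$ in which the displacement of $\xi_1$ from the fixed point is $z+\bar z$. All nonlinear coefficients $g_{jl}$ are $O(\varepsilon)$. Thus (B.1) gives
$$\ell_1=\tfrac12\mathrm{Re}(\bar\Lambda g_{21})+O(\varepsilon^2).$$
On the other hand, $\det D\mathcal P=|\mathcal P_z|^2-|\mathcal P_{\bar z}|^2$. At the fixed point this gives
$$\partial_z\partial_{\bar z}\log\det D\mathcal P=2\,\mathrm{Re}(\bar\Lambda g_{21})+O(\varepsilon^2).$$
Comparing with (15), we obtain
$$\ell_1=-\frac{\varepsilon T}{16\rho_0^2}+O(\varepsilon^2)<0 .$$

**(b)** Take $X$ in a compact subset of $(-1,1)$. Since $A\le1$, we have $x>-1$ and (14) applies. In the time $t/T$ the two switchings are transversal, and remain so at $T=0$. So $\mathcal P$ is analytic in $(X,Y,h,T)$, and
$$\mathcal P=\mathrm{id}+TZ+O(T^2).$$
Here $Z$ is the averaged field, familiar from the theory of dither [Zames & Shneydor, 1976]:
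$$Z=\big(Y-\bar q(X),\ \beta(h-X-Y)\big),\qquad \bar q(\cos\phi)=a_1\cos\phi+\frac b\pi(\sin\phi-\phi\cos\phi).$$
The derivatives of $\bar q$ with respect to $X$ are
$$\bar q'=a_1-\frac{b\phi}\pi,\qquad \bar q''=\frac b{\pi\sin\phi},\qquad \bar q'''=\frac{b\cos\phi}{\pi\sin^3\phi}.$$

An equilibrium of $Z$ satisfies $X+\bar q(X)=h$. Its trace $-(\beta+\bar q')$ vanishes at $\phi=\pi\theta$, which gives the stated leading value of $\eta_{NS}$. There the determinant is $\mu>0$. The derivative of the trace with respect to $h$ is $-\bar q''/(1-\beta)<0$.

The averaged system is the Liénard equation
$$\ddot X+(\beta+\bar q')\dot X+\beta(X+\bar q-h)=0 .$$
By (B.2), its Hopf coefficient has the sign of
$$\bar q''^{\,2}-(1-\beta)\bar q'''=\frac{b\,L(\beta)}{\pi^2\sin^3\pi\theta}.$$

We pass from $Z$ to $\mathcal P$ as in Cândido and Novaes [2020]. Apply the implicit function theorem to $(\mathcal P-\mathrm{id})/T$ and $T^{-1}\log\det D\mathcal P$. This gives a transversal crossing of the unit circle, at the angle $T\sqrt\mu+O(T^2)$. For small $T$ the angle lies in $(0,\pi/2)$, so there is no strong resonance.

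Write $g_{jl}=T\hat g_{jl}+O(T^2)$, where the $\hat g_{jl}$ are the coefficients of $Z$. Then (B.1) gives
$$\frac{\ell_1}{T}\longrightarrow\frac12\mathrm{Re}\Big(\hat g_{21}+\frac{i\,\hat g_{20}\hat g_{11}}{\sqrt\mu}\Big)\qquad(T\to0).$$
The limit is the Hopf coefficient of $Z$, so $\ell_1$ has the sign of $L(\beta)$ for small $T$. The bound on $\omega$ does not involve $A$, because $A$ does not appear in (14). ∎

## 7. Conclusion

For the unforced circuit, Theorem 1 replaces a numerically observed transition by a classification of the periodic orbits on every leaf. It also sharpens the sufficient condition $\beta\ge1$ for convergence to the exact condition $\beta>\beta^*$. The proof rests on the concavity formula (7) and on the sign of the leaf derivative in Lemma 3.

For the forced circuit, Theorem 2 proves that discontinuity induced Neimark–Sacker bifurcations exist and determines their direction. They are not tied to one value of $\beta$. At high frequency they occur, on a suitable leaf, for every $\beta\in(-a_1,1)$ other than $\beta_D$.

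The forced results are local. They cover $\omega=0.75$ for $\beta$ near $0.55$, and $\beta=0.9$ for large $\omega$. They do not decide the single point $(\beta,\omega)=(0.9,0.75)$.

## Appendix A. Variational Formulas

Consider $\ddot x=G(x,v;\varpi)$, with parameter $\varpi$ and with transversal switchings on lines $x=\text{const}$. For a variation $(\delta x,\delta v)$ put $e=v\,\delta v-\dot v\,\delta x$. On a line $x=\text{const}$, $e$ equals the variation $dE$ at the crossing. It is therefore continuous across switchings. Differentiation gives
$$\dot e=G_v\,e+v\,G_\varpi\,d\varpi. \tag{A.1}$$
Together with $\dot Q=-CQ$, this yields the first two formulas in (6).

For the third, note that $(F,v)$ and $(-Kv,\dot v)$ both solve the linear system (4). The variation with $\delta F=0$ and $v\,\delta v=dE_0$ at the initial point is
$$(\delta F,\delta v)=\frac{dE_0}{Q_0}\big[K\,(F,v)+s_0\,(-Kv,\dot v)\big].$$
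At the final point $\delta F-Kv\,dt=0$. Hence $dt=(s_1-s_0)\,dE_0/Q_0$.

## Appendix B. Bifurcation Coefficients

Write a smooth planar map near a fixed point as
$$z\mapsto\Lambda z+\sum_{j+l\ge2}\frac{g_{jl}}{j!\,l!}z^j\bar z^l,\qquad|\Lambda|=1,$$
and set
$$\ell_1=\frac12\mathrm{Re}(\bar\Lambda g_{21})-\mathrm{Re}\frac{(1-2\Lambda)\bar\Lambda^2g_{20}g_{11}}{2(1-\Lambda)}-\frac{|g_{11}|^2}2-\frac{|g_{02}|^2}4. \tag{B.1}$$
Suppose that $|\Lambda|$ crosses 1 transversally in a one-parameter family, that $\Lambda^j\neq1$ for $j=1,\dots,4$, and that $\ell_1\ne0$. Then a locally unique closed invariant curve bifurcates. It is attracting (supercritical) if $\ell_1<0$ and repelling (subcritical) if $\ell_1>0$ [Kuznetsov, 2004, Chap. 4].

For $\ddot x+(d_1x+d_2x^2+\cdots)\dot x+k_1x+k_2x^2+\cdots=0$ with $k_1>0$, the Hopf coefficient has the sign of
$$d_1k_2-d_2k_1 \tag{B.2}$$
[Guckenheimer & Holmes, 1983, Sec. 3.4].

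## References

Amador, A., Freire, E., Ponce, E. & Ros, J. [2017] "On discontinuous piecewise linear models for memristor oscillators," *Int. J. Bifurcation and Chaos* **27**.

Brayton, R. K. & Moser, J. K. [1964] "A theory of nonlinear networks I," *Quart. Appl. Math.* **22**.

Cândido, M. R. & Novaes, D. D. [2020] "On the torus bifurcation in averaging theory," *J. Diff. Eqs.* **268**; arXiv:1810.02992.

Cândido, M. R., Novaes, D. D. & Rivera, J. S. G. [2026] "Detecting limit tori in non-smooth systems," arXiv:2601.14247.

Carmona, V. & Fernández-Sánchez, F. [2021] "Integral characterization for Poincaré half-maps in planar linear systems," *J. Diff. Eqs.* **305**.

Chen, H., Jia, M. & Tang, Y. [2024] "Topological classifications of a piecewise linear Liénard system with three zones," *J. Diff. Eqs.*

Chen, H. *et al.* [2026] "Maximum number of limit cycles of the piecewise linear Liénard system with three zones," *J. London Math. Soc.* **113**.

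Chua, L. O. [1971] "Memristor: the missing circuit element," *IEEE Trans. Circuit Theory* **18**.

Corinto, F. & Forti, M. [2018] "Memristor circuits: pulse programming via invariant manifolds," *IEEE Trans. Circuits Syst. I* **65**, 1327–1339.

Di Marco, M., Forti, M., Pancioni, L., Innocenti, G. & Tesi, A. [2024] "Embedding classic chaotic maps in simple discrete-time memristor circuits," arXiv:2408.16352.

Duff, G. F. D. [1953] "Limit-cycles and rotated vector fields," *Ann. Math.* **57**.

Fenichel, N. [1971] "Persistence and smoothness of invariant manifolds for flows," *Indiana Univ. Math. J.* **21**.

Freire, E., Ponce, E., Rodrigo, F. & Torres, F. [1998] "Bifurcation sets of continuous piecewise linear systems with two zones," *Int. J. Bifurcation and Chaos* **8**.

Freire, E., Ponce, E., Rodrigo, F. & Torres, F. [2002] "Bifurcation sets of symmetrical continuous piecewise linear systems with three zones," *Int. J. Bifurcation and Chaos* **12**.

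Guckenheimer, J. & Holmes, P. [1983] *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer).

Ishaq Ahamed, A. & Lakshmanan, M. [2013] "Nonsmooth bifurcations, transient hyperchaos and hyperchaotic beats in a memristive Murali–Lakshmanan–Chua circuit," arXiv:1303.3410.

Ishaq Ahamed, A. & Lakshmanan, M. [2017] "Discontinuity induced Hopf and Neimark–Sacker bifurcations in a memristive Murali–Lakshmanan–Chua circuit," arXiv:1704.01167.

Jia, M., Su, Y. & Chen, H. [2023] "Global analysis on a continuous planar piecewise linear differential system with three zones," *Electron. J. Diff. Eqs.* **2023**, No. 83.

Kuznetsov, Yu. A. [2004] *Elements of Applied Bifurcation Theory*, 3rd ed. (Springer).

Llibre, J., Ponce, E. & Valls, C. [2015] "Uniqueness and non-uniqueness of limit cycles for piecewise linear differential systems with three zones and no symmetry," *J. Nonlinear Sci.* **25**.

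Llibre, J., Ponce, E. & Valls, C. [2019] "Two limit cycles in Liénard piecewise linear differential systems," *J. Nonlinear Sci.* **29**.

Martini, D., Angeli, D., Innocenti, G., Tesi, A., Di Marco, M. & Forti, M. [2025] "A Lyapunov function-based condition for nonoscillatory behaviors in a class of memristor circuits," *Int. J. Bifurcation and Chaos* **35**, 2550151.

Zames, G. & Shneydor, N. A. [1976] "Dither in nonlinear systems," *IEEE Trans. Automat. Control* **21**.
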